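# An exact Finsler geometric *local* indicator of chaos for single orbits, and why no finite one exists in the Hénon–Heiles Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local geometric indicator of chaos for natural Hamiltonian systems with any number of degrees of freedom (dof). It is the minimum of a convex average of curvature data along one piece of one Finsler geodesic, and no perturbation is propagated. We prove that it bounds the finite-time instability of every orbit and is exponentially small in its order on analytic KAM tori. For almost every orbit of every invariant measure it converges to the sum of the positive Lyapunov characteristic numbers (LCN's). A shift parameter gives the whole Lyapunov spectrum, and a microcanonical version gives the Kolmogorov–Sinai entropy. We also prove that a limiting procedure is necessary. In the Hénon–Heiles (HH) system no rule built from finitely many short-time curvature averages, including that of Cipriani and Di Bari, is exact, even if its threshold is retuned on each energy surface.

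PACS: 05.45.-a; 02.40.-k; 45.20.Jj

Instability is defined by the fate of a perturbation over an infinite time, whereas curvature can be evaluated at a point. Whether the second can reveal the first has been asked since Toda [2], and the question underlies the geometrodynamical approach in its Riemannian [3] and Finslerian [4] forms. Cipriani and Di Bari [1] carried this programme to single orbits. They averaged a few curvature quantities over a short geodesic arc, formed a ratio $R_F$, and reported a one-to-one correspondence with the regular or stochastic character of HH orbits. Their evidence was numerical. They left open the extension to more dof, the interpretation of the indicator and the prediction of a threshold. Curvature criteria have continued to be studied [5], and some have been refuted by counterexamples [6].

The rigorous results obtained since then each cover part of the problem. Weighted Birkhoff averages need no perturbation and converge very fast on Diophantine tori [7], but they do not measure LCN's, and their use on chaotic orbits is empirical. Oeri, Parker and Goluskin [8] obtain convergent convex bounds on LCN's and their sums. These concern the most unstable orbit of a region, and the unknowns are functions of the tangent variables as well. Closest to our aim is the principle of Bochi and Navas that the averaged LCN's are an infimum over Riemannian metrics, which Kawan showed to be geodesically convex [9]. As Kawan points out, that problem is nonsmooth and is posed on an infinite-dimensional curved manifold.

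In this letter we obtain the entire Lyapunov spectrum of an individual orbit from smooth convex problems in finite-dimensional vector spaces (Theorem 1). We then show that an exact correspondence is impossible for any indicator of the type considered in [1] (Theorem 2). Two ideas are borrowed from control theory: Riccati equations and minimal control energy measure the sum of the positive exponents [10], and this energy is convex in the covariance [11].

Let $H=\frac12|p|^2+U(q)$, with $q\in\mathbb R^N$ and $U$ smooth. Let $\mathcal M$ be a compact component of an energy surface, with points $X=(q,p)$. Choose the constant in the Lagrangian $\mathcal L=\frac12|p|^2-U+c$ so that $\mathcal L>0$ on $\mathcal M$. The Finsler time is $ds=\mathcal L\,dt$. Dots and primes denote derivatives in $t$ and $s$, and $\langle\cdot\rangle_S$ is the average over the arc $0\le s\le S$ starting at $X$.

Put $\rho=\mathcal L^{-1/2}$. The symplectic substitution $z=\delta q/\rho$, $z'=\rho\,\delta p-\dot\rho\,\delta q$ turns the tangent equations into the Jacobi–Levi-Civita (JLC) equation

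$$z''+\mathcal Hz=0,\qquad \mathcal H=\rho^4\,\mathrm{Hess}\,U+\rho^3\ddot\rho\;I. \tag{1}$$

By Hamilton's equations the stability tensor $\mathcal H$ is an explicit function of $X$. Its eigenvalues $\lambda_i$ are the principal sectional curvatures of [1,4]. For $N=2$, with $\kappa=(\lambda_1+\lambda_2)/2$ and $\vartheta=(\lambda_1-\lambda_2)/2$, the indicator of [1] can be written

$$R_F^2=\frac{1-\langle\vartheta\rangle_S^2/\langle\vartheta^2\rangle_S}{1-\langle\kappa\rangle_S^2/\langle\kappa^2\rangle_S}. \tag{2}$$

Write (1) as a first-order system with matrix $A=\begin{pmatrix}0&I\\-\mathcal H&0\end{pmatrix}$ and fundamental solution $\Phi(s,X)$. Let $e^{S\chi_i(S)}$, $i=1,\dots,2N$, be the singular values of $\Phi(S,X)$. The limits $\chi_i$ of $\chi_i(S)$ are the usual LCN's divided by the time average of $\mathcal L$. For real $a$ set

$$h_a=\sum_i\max(\chi_i-a,0),$$

and define $h_a(S)$ in the same way from the $\chi_i(S)$. The graph of $a\mapsto h_a$ has corners at the $\chi_i$, with jumps of slope equal to their multiplicities, so it determines the spectrum.

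We call $X$ *typical* if its averages of continuous functions and its exponents $\chi_i(S)$ converge to those of an ergodic invariant measure. By the theorems of Birkhoff and Oseledets [12] and ergodic decomposition, typical points have full measure for every invariant probability. They include Liouville-almost all points and all periodic orbits.

We now define the indicator. For symmetric $2N\times2N$ matrices $\Sigma>0$ and $R$, let

$$Q(\Sigma,R)=\min_{Y+Y^T=R}\tfrac12\,\mathrm{tr}\,(Y\Sigma^{-1}Y^T)=\frac14\sum_{i,j}\frac{R_{ij}^2}{\sigma_i+\sigma_j}. \tag{3}$$

The last expression is written in an eigenbasis of $\Sigma$, with eigenvalues $\sigma_i$, and follows by minimizing over each pair $Y_{ij},Y_{ji}$. It equals $\frac14\mathrm{tr}\,RK$, where $K\Sigma+\Sigma K=R$, so $Q$ is a smooth rational function. It also shows that $\sqrt Q$ is a norm in $R$, with $Q\le\|R\|^2/(8\sigma_{\min})$ in the Frobenius norm. Finally, $Q$ is jointly convex, because

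$$\mathrm{tr}\,Y\Sigma^{-1}Y^T=\sup_K\mathrm{tr}\,(2KY^T-K\Sigma K^T).$$

To a positive matrix field $\Sigma(X)$ we associate the density

$$g[\Sigma]=Q(\Sigma,\,I-\mathcal D\Sigma),\qquad \mathcal D\Sigma=\Sigma'-A_a\Sigma-\Sigma A_a^T,\qquad A_a=A-aI. \tag{4}$$

Here $\Sigma'$ is computed by the chain rule, so $g$ is a function of the point $X$ alone. For example, if $N=2$, $a=0$ and $\Sigma=\sigma\,\mathrm{diag}(1,1,k,k)$ is constant, then

$$g=\frac{1+k}{4\sigma k}+\frac{\sigma}{1+k}\left[(\kappa-k)^2+\vartheta^2\right].$$

This involves just the two quantities that enter (2). Nonconstant fields also feel the order in which the curvatures are met and the rotation of the principal directions. The *indicator of order $d$* is

$$\mathcal G_a(d,S)=\min_\Sigma\ \langle g[\Sigma]\rangle_S . \tag{5}$$

The minimum is over symmetric matrices whose entries are polynomials in $X$ of degree at most $d$, subject to $e^{-d}I\le\Sigma\le e^dI$ along the arc. Their restrictions to the arc form a nonempty compact convex set in a finite-dimensional space, so the minimum is attained. By (3) and a Schur complement, any quadrature with positive weights turns (5) into a semidefinite program. Its data are points of the orbit, and the JLC equation is never integrated.

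**Theorem 1.**

*(a) For every orbit and all $a$, $d$, $S$,*

$$\mathcal G_a(d,S)\ge h_a(S)-2Nd/S. \tag{6}$$

*(b) For every typical orbit and every real $a$,*

$$\mathcal G_a(d,S)\to h_a\qquad\text{as } d\to\infty,\quad d/S\to0. \tag{7}$$

*In particular, the limit of $\mathcal G_0$ is positive if and only if the orbit has a positive LCN.*

*(c) Let $U$ be analytic. On an analytic invariant Lagrangian torus whose motion is analytically conjugate to a linear flow, $\mathcal G_0(d,S)\le Ce^{-\gamma d}$ for all $d$ and all $S$. The constants $C,\gamma>0$ depend only on the torus.*

*(d) If $\mathcal M$ contains no equilibrium, the Kolmogorov–Sinai entropy of its microcanonical measure $\mu_E$, per unit Newtonian time, is*

$$h_{KS}=\inf_\Sigma\int\mathcal L\,g[\Sigma]\,d\mu_E\qquad(a=0), \tag{8}$$

*where $\Sigma$ ranges over the polynomial fields that are positive on $\mathcal M$.*

*Proof of (a).* Let $Y$ attain the minimum in (3) for $R=I-\mathcal D\Sigma$. From $(I-Y)^T(I-Y)\ge0$ we get $-\mathcal D\Sigma\le Y^TY$.

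Let $Z$ be a $2N\times k$ solution of $Z'=A_aZ$ of rank $k$, and put $\Gamma=Z^T\Sigma^{-1}Z$. Then $\Gamma'=-Z^T\Sigma^{-1}(\mathcal D\Sigma)\Sigma^{-1}Z$. Moreover $Z\Gamma^{-1}Z^T\le\Sigma$, since $\Sigma^{-1/2}Z\Gamma^{-1}Z^T\Sigma^{-1/2}$ is an orthogonal projector. Hence

$$(\ln\det\Gamma)'\le\mathrm{tr}\,(Y\Sigma^{-1}Z\Gamma^{-1}Z^T\Sigma^{-1}Y^T)\le2g[\Sigma]. \tag{9}$$

If $h_a(S)=0$ there is nothing to prove. Otherwise take as columns of $Z(0)$ the right singular vectors of $\Phi(S)$ with $\chi_i(S)>a$. The bounds on $\Sigma$ give $\ln\det\Gamma(0)\le kd$ and $\ln\det\Gamma(S)\ge2Sh_a(S)-kd$. Integrating (9) and using $k\le2N$ yields (6). ∎

*Proof of (b) and (d).* We first show that, for every probability $\nu$ on $\mathcal M$ invariant under the geodesic flow,

$$\inf_\Sigma\int g[\Sigma]\,d\nu=\int h_a\,d\nu, \tag{10}$$

with $\Sigma$ ranging as in (8). For fixed $\Sigma$, the preceding argument gives $h_a(S)\le\langle g[\Sigma]\rangle_S+\mathrm{const}/S$. Integrating and letting $S\to\infty$ proves "$\ge$".

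For the converse we construct trial fields. The fundamental solution is used here only as a tool of the proof. Let $\Phi_a(\ell)=e^{-a\ell}\Phi(\ell)$ and $K_\ell(X)=[\Phi_a(\ell,X)^T\Phi_a(\ell,X)]^{-1}$. The cocycle property gives

$$K_\ell(X(s))=\Phi_a(s,X)\,K_{\ell+s}(X)\,\Phi_a(s,X)^T,$$

so $\mathcal DK_\ell=\partial_\ell K_\ell$. For $u,v\ge0$ define

$$C^-_u=K_{-u}+\int_{-u}^0K_\ell\,d\ell,\qquad C^+_v=K_v+\int_0^vK_\ell\,d\ell .$$

Then $C_0^\pm=I$ and

$$\mathcal DC^-_u=I-\partial_uC^-_u,\qquad \mathcal DC^+_v=\partial_vC^+_v-I. \tag{11}$$

Let $b\ge\frac12$ bound the operator norm of $A_a$ on $\mathcal M$. Then $K_\ell\ge e^{-2b|\ell|}I$, and therefore $C^\pm\ge I/(2b)$.

Fix $\tau>0$ and put $v=\tau-u$ for $0\le u\le\tau$. As in the two-filter formula of linear smoothing [13], set

$$\Sigma_u=\left[(C^-_u)^{-1}+(C^+_v)^{-1}\right]^{-1},\qquad Y_u=(C^+_v)^{-1}\Sigma_u .$$

For any invertible symmetric field $C$,

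$$C^{-1}(\mathcal DC)C^{-1}=-(C^{-1})'-A_a^TC^{-1}-C^{-1}A_a$$

is linear in $C^{-1}$, and so is $C^{-1}(\partial_uC)C^{-1}$. Since $(C_u^-)^{-1}\Sigma_u=I-Y_u$, equation (11) gives

$$(\mathcal D+\partial_u)\Sigma_u=\Sigma_u\left[(C_u^-)^{-2}-(C_v^+)^{-2}\right]\Sigma_u=I-Y_u-Y_u^T .$$

We average over $u\in[0,\tau]$ and denote the average by a bar. (Averaging over shifts also appears in [9], with Riemannian barycenters. Here convexity allows an ordinary mean.) The result is

$$I-\mathcal D\bar\Sigma=\bar Y+\bar Y^T+(\Sigma_\tau-\Sigma_0)/\tau. \tag{12}$$

We have $0<\Sigma_0,\Sigma_\tau\le I$ and $\bar\Sigma\ge I/(4b)$, so the last term has $Q\le Nb/\tau^2$. For the other terms, $\Sigma_u\le C^+_v$ implies $Y_u\Sigma_u^{-1}Y_u^T\le(C^+_v)^{-1}$. Jensen's inequality and the triangle inequality for $\sqrt Q$ then give

$$\sqrt{g[\bar\Sigma]}\le\left(\frac1{2\tau}\int_0^\tau\mathrm{tr}\,(C_v^+)^{-1}dv\right)^{1/2}+\frac{\sqrt{Nb}}\tau. \tag{13}$$

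By (11),

$$(\ln\det C_v^+)'=2\,\mathrm{tr}A_a+\partial_v\ln\det C_v^+-\mathrm{tr}\,(C_v^+)^{-1}.$$

The left side has zero mean because $\nu$ is invariant. Therefore

$$\int d\nu\,\frac1{2\tau}\int_0^\tau\mathrm{tr}\,(C_v^+)^{-1}dv=-2Na+\frac1{2\tau}\int\ln\det C_\tau^+\,d\nu. \tag{14}$$

The cocycle $(\Phi_a^T)^{-1}$ has exponents $a-\chi_i$. At almost every $X$, choose an orthonormal basis $e_i$ adapted to its Oseledets filtration. Since $e_i^TK_\ell e_i=|(\Phi_a(\ell)^T)^{-1}e_i|^2$, the entry $e_i^TC^+_\tau e_i$ grows at an exponential rate of at most $2\max(a-\chi_i,0)$. By Hadamard's inequality,

$$\limsup_{\tau\to\infty}\frac1{2\tau}\ln\det C^+_\tau\le\sum_i\max(a-\chi_i,0).$$

The functions on the left are uniformly bounded for $\tau\ge1$, so Fatou's lemma applies. Since $-2Na=\sum_i(\chi_i-a)$, the upper limit of (14) is at most $\int h_a\,d\nu$. By (13) and Minkowski's inequality, the same holds for $\int g[\bar\Sigma]\,d\nu$.

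For each $\tau$, the field $\bar\Sigma$ is $C^1$ in a neighbourhood of $\mathcal M$. It is thus a $C^1$ limit of polynomials on $\mathcal M$, and the corresponding densities converge uniformly. This proves (10).

Now let $X$ be typical, with ergodic measure $\nu$. Given $\epsilon>0$, choose a polynomial field with $\int g[\Sigma]\,d\nu<h_a+\epsilon$. For all large $d$ it is admissible in (5) on every arc, and $\langle g[\Sigma]\rangle_S\to\int g[\Sigma]\,d\nu$. Thus $\limsup\mathcal G_a\le h_a+\epsilon$, while (6) gives $\liminf\mathcal G_a\ge h_a$. This is (b).

For (d), apply (10) to the normalization of $\mathcal L\,\mu_E$, which is invariant in Finsler time. The right side of (8) equals $\int\mathcal L\,h_0\,d\mu_E$. As $h_0$ is invariant, $\mathcal L$ may be replaced by its Newtonian time average. The integrand becomes the sum of the positive LCN's, whose integral is $h_{KS}$ by Pesin's formula [12]. ∎

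*Proof of (c).* We use the adapted frame of KAM theory [14]. Let $J$ be the standard symplectic matrix. The derivatives of the torus with respect to its angles solve the tangent equations. In the variables $(z,z')$ they form an analytic $2N\times N$ matrix $V$ of rank $N$, with $V'=AV$ and $V^TJV=0$.

Put $P=JV(V^TV)^{-1}$. Then $(V,P)$ is invertible and $V^TJP=-I$. Differentiating this identity and using $A^TJ+JA=0$ gives $V^TJ(P'-AP)=0$. The kernel of $V^TJ$ is the range of $V$, so $P'-AP=VT$ for a bounded matrix $T$. For large $n$ let

$$W=(n^3V,\ nP),\qquad \Omega=n^{-2}\begin{pmatrix}0&T\\-T^T&0\end{pmatrix},\qquad \Delta=W'-AW-W\Omega .$$

Then $\Delta=(n^{-1}PT^T,0)$, so uniformly on the torus

$$W=O(n^3),\qquad W^{-1}=O(1/n),\qquad\Delta=O(1/n). \tag{15}$$

For some $\gamma\in(0,1/3)$, the fields $V$ and $P$ are approximated in $C^1$ to within $O(e^{-2\gamma d})$ by polynomials of degree at most $d/2$ [15]. Take $n=e^{\gamma d/2}$ and substitute these polynomials in $W$, keeping $\Omega$. Then $W$ and $W'$ change by $O(1/n)$, so (15) still holds. In particular, $\Sigma=WW^T$ is admissible for large $d$.

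Since $\Omega$ is antisymmetric, $\mathcal D\Sigma=\Delta W^T+W\Delta^T$. The choice $Y=\frac12I-\Delta W^T$ in (3) gives

$$g[\Sigma]\le\tfrac12\left\|\tfrac12(W^T)^{-1}-\Delta\right\|^2=O(e^{-\gamma d})$$

at every point of the torus. The remaining small values of $d$ are covered by $\Sigma=I$ and a larger $C$. ∎

Theorem 1 supplies a threshold with no fitted constant. Take $d=\lfloor\sqrt S\rfloor$ and compare $\mathcal G_0$ with $1/S$. By (c), every analytic KAM orbit eventually stays below this value. By (6), every orbit with a positive LCN eventually stays above it.

It is natural to ask whether a fixed formula such as (2) could do the same work. We answer this for the HH system,

$$U=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3,$$

in the bounded well $E\le1/6$, with $c>1/6$. An orbit is called *unstable* if $\limsup S^{-1}\ln\|\Phi(S)\|>0$. The periodic orbit with $x=p_x=0$ is called *axial*.

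A set is *tame* if it is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$; the properties we use are listed in [16]. This covers all conditions written with algebraic operations, powers, exponentials and logarithms. A *finite criterion* consists of bounded semialgebraic functions $f_1,\dots,f_k$ of $X$ and a tame set $\mathcal C$. It declares $X$ unstable exactly when

$$(\langle f_1\rangle_S,\dots,\langle f_k\rangle_S,E,\alpha)\in\mathcal C, \tag{16}$$

where $\alpha$ is a finite list of adjustable parameters. Comparing $R_F$, or its energy-rescaled version in [1], with a threshold is a finite criterion. So is testing the fraction of time spent where a curvature is negative.

**Theorem 2.** *Fix a finite criterion for the HH system.*

*(a) For every $S_0$ there is $E_0<1/6$ with the following property. For almost every $E\in(E_0,1/6)$ at which the axial orbit is elliptic, and for every $S\le S_0$ and every $\alpha$, the criterion misclassifies either a subset of positive Liouville measure of the energy surface or a point of a hyperbolic periodic orbit on it. The elliptic energies include infinitely many intervals accumulating at $1/6$.*

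*(b) With $S=\infty$ and $\alpha$ fixed, the criterion misclassifies the axial orbit for more than 46% of the energies, counted asymptotically in the variable $-\ln(1/6-E)$.*

*Proof.* We use the classical description of the flow near a saddle-center loop [17]. The equilibrium $(x,y)=(0,1)$ has eigenvalues $\pm1$ and $\pm i\omega$, with $\omega=\sqrt3$. By the theorem of Moser and Rüssmann [18], there are local analytic canonical coordinates $(\xi,\eta,w)$, with $w\in\mathbb R^2\simeq\mathbb C$, in which

$$H=\tfrac16-\xi\eta+\tfrac12\omega|w|^2+\dots$$

depends only on $\xi\eta$ and $|w|^2$. Thus $\dot\xi=\omega_1\xi$, $\dot\eta=-\omega_1\eta$, and $w$ rotates with angular velocity $\omega_2$. The rates $\omega_1=1+\dots$ and $\omega_2=\omega+\dots$ are constant along orbits.

The invariant plane $x=p_x=0$ is $w=0$. Indeed, it is an analytic graph $w(\xi,\eta)$, and by invariance a lowest-order monomial $\xi^j\eta^l$ would require $j-l=\pm i\omega$. The plane contains the homoclinic loop $y=1-\frac32\,\mathrm{sech}^2(t/2)$, which we may take to leave along $\xi>0$ and return along $\eta>0$.

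Let $E=1/6-\delta$, and use $w$ as coordinate on the sections $\eta=\epsilon$ and $\xi=\epsilon$. Between them an orbit winds on a cylinder on which $|w|$ and $\xi\eta=\delta+\frac12\omega|w|^2+\dots$ are constant. It turns through the angle

$$\Theta(\delta,|w|)=\frac{\omega_2}{\omega_1}\ln\frac{\epsilon^2}{\xi\eta}. \tag{17}$$

The excursion along the loop is an analytic area-preserving map $\Psi_\delta$, analytic also in $\delta$, with $\Psi_\delta(0)=0$. With $J$ now the generator of plane rotations, the return map is $F_\delta(w)=\Psi_\delta(e^{\Theta J}w)$.

Along the loop the linearized $w$ has constant modulus inside the chart, and it tends to the harmonic amplitude of $\delta x$ at the equilibrium. Hence, up to rotations, $B=D\Psi_0(0)$ is the transfer matrix of

$$\delta\ddot x+[3-3\,\mathrm{sech}^2(t/2)]\,\delta x=0.$$

Its singular values are $\beta\pm\sqrt{\beta^2-1}$, where $\beta^{-2}$ is the known transmission coefficient of this barrier [19]:

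$$\beta^2=1+\frac{\cosh^2(\pi\sqrt{47}/2)}{\sinh^2(2\pi\sqrt3)},\qquad\beta=1.340\ldots$$

It follows that $\mathrm{tr}\,Be^{\theta J}=2\beta\cos(\theta-\theta_1)$ for some $\theta_1$. By (17), the stability trace of the axial orbit is

$$\mathrm{tr}\,DF_\delta(0)=2\beta\cos\left(\omega\ln(1/\delta)+\mathrm{const}\right)+o(1), \tag{18}$$

in agreement with [20]. The axial orbit is therefore elliptic on infinitely many intervals, which occupy a fraction $(2/\pi)\arcsin(1/\beta)=0.536\ldots$ of the axis $\ln(1/\delta)$. It is hyperbolic on the remaining fraction.

Part (b) follows at once. On the axial orbit

$$\langle f\rangle_\infty=\frac{\oint f\mathcal L\,dy/p_y}{\oint\mathcal L\,dy/p_y},$$

which is a tame function of $E$ [16]. The energies declared unstable thus form a finite union of points and intervals. The verdict is constant near $1/6$, and by (18) it is wrong on a fraction of at least $0.463$.

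For (a) we need many hyperbolic orbits. Put $r_k=e^{-\pi k/\omega}$. By (17), the maps $F_0(r_kw)/r_k$ converge in $C^1$, on compact sets not containing $0$, to

$$F_*(w)=Be^{(\theta_0-\omega\ln|w|^2)J}w,$$

for a constant $\theta_0$. Choose $\theta$ at which $B_\theta=Be^{\theta J}$ has trace $2$ and this trace is decreasing. Its derivative is then $\mathrm{tr}\,B_\theta J=-2\sqrt{\beta^2-1}$.

The matrix $B_\theta$ fixes a unit vector $e$, and a suitable multiple of $e$ is a fixed point of $F_*$. At that point $DF_*=B_\theta(I-2\omega Jee^T)$. Computing in the basis $e,Je$ gives $e^TB_\theta Je=\mathrm{tr}\,B_\theta J$, so

$$\det DF_*=1,\qquad \mathrm{tr}\,DF_*=2+4\omega\sqrt{\beta^2-1}>2.$$

By the implicit function theorem, $F_0$ has a sequence of hyperbolic fixed points with distinct radii tending to zero. Any finite number of them persist for small $\delta>0$.

Let $D$ be the set declared unstable. The flow for bounded times is analytic, so $D$ belongs to a single tame family as $S\le S_0$ and $\alpha$ vary [16]. On each cylinder call a curve $w=\mathrm{const}$ a *generator*. At a given energy, let $\mathcal R$ be the set of radii for which $D$ has nonempty interior in the cylinder, or equivalently positive area. By tameness, a single integer $m$ bounds the number of components of $\mathcal R$ and of the intersection of $D$ with any generator, for all $\delta$, $S\le S_0$ and $\alpha$.

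Choose $r_*$ and $\delta_0$ so small that, for $0<\delta<\delta_0$, the following hold:

1. $\Theta>2\pi(m+2)$ whenever $|w|<r_*$.
2. On each circle $|w|=r\in(0,r_*)$, the function $|\Psi_\delta(w)|$ crosses the value $r$ with nonzero angular derivative.
3. $F_\delta$ has $m+1$ hyperbolic fixed points with distinct radii in $(0,r_*)$.

The first is possible by (17), and the second because $B$ has singular values on both sides of $1$. The third is then obtained by decreasing $\delta_0$. Put $E_0=1/6-\delta_0$.

The trace (18) is analytic and nonconstant in $E$. For almost every elliptic energy the axial orbit therefore has a Diophantine rotation number. Fix such an energy above $E_0$. Suppose the criterion is correct almost everywhere, and at all points of hyperbolic periodic orbits.

By Fubini's theorem, almost every orbit segment between the two sections is classified correctly at almost every time. Take two such segments on one cylinder of radius less than $r_*$. Each meets every generator more than $m$ times, at values of $\ln\xi$ with the same spacing $2\pi\omega_1/\omega_2$, so their crossings interlace. On almost every generator all these crossings are classified correctly. If only one of the two orbits were unstable, $D$ would meet such a generator in more than $m$ components, which is impossible.

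Hence the characteristic function of the unstable orbits equals, almost everywhere on the disc $|w|<r_*$, a radial function $\psi(|w|)$. This function is the same on both sections. Instability is a property of the whole orbit, so $\psi(|\Psi_\delta(w)|)=\psi(|w|)$ almost everywhere where both sides are defined.

By condition 2, the map $w\mapsto(|w|,|\Psi_\delta(w)|)$ is a local diffeomorphism onto a neighbourhood of $(r,r)$, for each $r\in(0,r_*)$. So $\psi$ is almost everywhere constant near each $r$, and hence on $(0,r_*)$. A Diophantine elliptic fixed point is accumulated by a positive measure of KAM circles [21], on which the LCN's vanish. The constant is therefore $0$.

Thus $D$ has measure zero in the union of these cylinders. The set $\mathcal R\cap(0,r_*)$ is then null and consists of at most $m$ points. On the other hand, each hyperbolic orbit of condition 3 lies in $D$ and meets every generator of its cylinder more than $m$ times. So $D$ contains an interval of every such generator, and has positive area in that cylinder. This puts $m+1$ points in $\mathcal R\cap(0,r_*)$, a contradiction. ∎

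Together the two theorems delimit what local curvature data can do. A convergent sequence of local averages recovers the full Lyapunov spectrum of almost every orbit and of every periodic orbit, for any number of dof. No finite criterion on arcs of bounded length decides even the instability of those same orbits at all HH energies. The correspondence reported in [1] is therefore not exact. Theorem 2 concerns energies close to $1/6$ and does not bound from below the measure of the misclassified set, so it is compatible with the usefulness of $R_F$ at finite resolution.

Some questions remain open. We have no rate in $d$ for (7) on chaotic orbits, although their detection needs none, since (6) holds at every order. We report no computations, and we do not claim that (5) is cheaper than integrating the tangent dynamics. Finally, (8) reduces the positivity of the HH entropy to the positivity of the value of a static convex problem, but does not decide it.

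---

[1] P. Cipriani and M. Di Bari, Phys. Rev. Lett. **81**, 5532 (1998).

[2] M. Toda, Phys. Lett. A **48**, 335 (1974).

[3] L. Casetti, M. Pettini and E. G. D. Cohen, Phys. Rep. **337**, 237 (2000).

[4] M. Di Bari, D. Boccaletti, P. Cipriani and G. Pucacco, Phys. Rev. E **55**, 6448 (1997).

[5] L. Horwitz *et al.*, Phys. Rev. Lett. **98**, 234301 (2007); L. Salasnich and F. Sattin, arXiv:2602.20682.

[6] A. Saa, arXiv:gr-qc/0407020. Theorem 2 is similar in spirit to the algebraic unsolvability of the stability problem for equilibria: V. I. Arnold, Funct. Anal. Appl. **4**, 173 (1970).

[7] S. Das and J. A. Yorke, arXiv:1506.06810; N. Duignan and J. D. Meiss, arXiv:2212.10783; M. Ruth and D. Bindel, arXiv:2403.19003.

[8] H. Oeri and D. Goluskin, Nonlinearity **36**, 5378 (2023); J. P. Parker and D. Goluskin, arXiv:2510.14870.

[9] C. Kawan, arXiv:2307.05400, and the works of J. Bochi and A. Navas cited there.

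[10] See N. Wan, D. Li and N. Hovakimyan, arXiv:2201.00995, and *Scalable Lyapunov analysis via continuous-time Riccati equations*, arXiv:2612.25154, with their references. The latter propagates a matrix equation along the orbit.

[11] Y. Chen, T. Georgiou and M. Pavon, arXiv:1503.04885. Up to a factor, (3) is the Bures–Wasserstein metric on positive matrices.

[12] V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968); Ya. B. Pesin, Russ. Math. Surv. **32**(4), 55 (1977).

[13] D. Fraser and J. Potter, IEEE Trans. Autom. Control **14**, 387 (1969).

[14] R. de la Llave, A. González, À. Jorba and J. Villanueva, Nonlinearity **18**, 855 (2005).

[15] A function holomorphic near a polynomially convex compact set is approximated there by polynomials with an error exponentially small in the degree: J. Siciak, Trans. Am. Math. Soc. **105**, 322 (1962); N. Levenberg, Surv. Approx. Theory **2**, 92 (2006). Compact subsets of real space are polynomially convex and have arbitrarily small polynomially convex complex neighbourhoods. We extend $V$ and $P$ off the torus by the analytic nearest-point projection, apply the theorem on such a neighbourhood, and use Cauchy's estimates.

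[16] Tame sets are closed under Boolean operations, projections and taking interiors. In a tame family the number of connected components is uniformly bounded. A tame set has positive measure if and only if it has nonempty interior. See L. van den Dries and C. Miller, Israel J. Math. **85**, 19 (1994) and Duke Math. J. **84**, 497 (1996). Absolutely convergent parameter integrals of globally subanalytic functions are tame: R. Cluckers and D. J. Miller, arXiv:0911.4373, extending work of Comte, Lion and Rolin. These integrands include semialgebraic functions and their compositions with analytic maps on compact boxes.

[17] L. M. Lerman, Selecta Math. Sov. **10**, 297 (1991); A. Mielke, P. Holmes and O. O'Reilly, J. Dyn. Differ. Equ. **4**, 95 (1992); C. Grotta Ragazzo, Commun. Pure Appl. Math. **50**, 105 (1997). The form of the return map and the existence of hyperbolic orbits near the loop are due to these authors.

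[18] J. Moser, Commun. Pure Appl. Math. **11**, 257 (1958); H. Rüssmann, Math. Ann. **154**, 285 (1964).

[19] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §25, Problem 4.

[20] The infinitely many stability transitions are due to R. C. Churchill, G. Pecelli and D. L. Rod, Arch. Ration. Mech. Anal. **73**, 313 (1980). The asymptotic trace (18) and the limiting trace $2+4\omega\sqrt{\beta^2-1}$ were obtained by S. N. Fedotkin, A. G. Magner and M. Brack, arXiv:0804.0118.

[21] Every neighbourhood of a Diophantine elliptic fixed point of a smooth area-preserving map contains a positive measure of invariant circles on which the map is smoothly conjugate to a rotation. No twist condition is needed. This is Herman's last geometric theorem: B. Fayad and R. Krikorian, Ann. Sci. Éc. Norm. Supér. **42**, 193 (2009).
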